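\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cTM}{\tau_{TM}}

\title{A short proof that the Thue--Morse constant\\ is not badly approximable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Badziahin and Zorin showed that the Thue--Morse constant
$\cTM=0.01101001\dots_2$ is not badly approximable. We give a short proof of
their theorem in its quantitative form, with an explicit constant: the
inequality $|\cTM-p/q|<(q\log\log q)^{-2}$ has infinitely many solutions. The
proof rests on a relation among the first ten digits of $\cTM$ and on the
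pigeonhole principle. It does not use continued fractions of Laurent series,
Hensel's lemma or primitive roots. The same argument recovers their criterion
for other integer bases.
\end{abstract}

\section{Introduction}

The Thue--Morse sequence $(t_n)_{n\ge0}=(0,1,1,0,1,0,0,1,\dots)$ is determined
by the rules $t_0=0$, $t_{2n}=t_n$ and $t_{2n+1}=1-t_n$. Reading its terms as
binary digits gives the Thue--Morse constant
$$
\cTM:=\sum_{k=0}^{\infty}\frac{t_k}{2^{k+1}}.
$$
The following question comes from the book of Allouche and
Shallit~\cite[Open Problem~9, p.~403]{AS}.

\begin{problem}\label{pb}
Does the continued fraction of $\cTM$ have bounded partial quotients?
\end{problem}

An irrational number $\xi$ has bounded partial quotients exactly when it is
\emph{badly approximable}, which means that $q|q\xi-p|$ stays above a positive
constant for all $p\in\Z$ and $q\in\N$.

Bugeaud~\cite{B} found that $\cTM$ has irrationality exponent~$2$, and Bugeaud
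and Queff\'elec~\cite{BQ} showed that infinitely many of its partial quotients
are at least~$50$. Badziahin and Zorin~\cite{BZ} then answered
Problem~\ref{pb} in the negative. Their main theorem says that, for some $c>0$,
the inequality
\begin{equation}\label{main_ie}
\left|\cTM-\frac pq\right|\le\frac{c}{q^2(\log\log q)^2}
\end{equation}
holds for infinitely many $(p,q)\in\N^2$.\footnote{The 2014 arXiv text
of~\cite{BZ} prints $q$ in place of $q^2$ in this statement. The proof given
there yields the stronger inequality~\eqref{main_ie}.} They extended their
method to other infinite products in~\cite{BZgen}, and gave a lower bound for
$|\cTM-p/q|$ in~\cite{BZmeas}. We know of no proof of~\eqref{main_ie} other
than that of~\cite{BZ} and its extension in~\cite{BZgen}.

This note gives a simpler proof, with $c=1$; see Theorem~\ref{th_main}. The
plan is due to Badziahin and Zorin. A functional equation turns one rational
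approximation to the generating function into many fractions with
$q|q\cTM-p|$ bounded, and in some of them a large power of $3$ cancels. The
polynomial
\begin{equation}\label{def_R}
R(y):=y^4-y^3+y+2
\end{equation}
that we use is also theirs: $(z+1)R(z^2)$ is the denominator of the ninth
convergent in~\cite{BZ}. Our contribution is a simpler way to carry out both
halves of the plan.

In~\cite{BZ} the approximations are drawn from the continued fraction of a
Laurent series. Here they come from one linear relation among the first digits
of $\cTM$, and the error is bounded by a geometric series
(Lemma~\ref{lem_approx}).

The cancellation is the heart of the matter. In~\cite{BZ} a root of the
denominator modulo $3^m$ is built by Hensel's lemma and located modulo~$9$. It
is then written in the form $2^{2^n}$ by taking two successive discrete
logarithms, while keeping track of the size of $n$. We never construct this
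root. Instead we observe that any $3^m$ consecutive terms of the sequence
$R(4^{4^n})/9$ are distinct modulo $3^m$, so that one of them is divisible by
$3^m$ (Lemma~\ref{lem_count}). This one count gives both the common factor and
the bound on $n$ that produces $(\log\log q)^2$. The principle behind it, that
a $3$-adic isometry permutes the residues modulo each power of $3$, is
standard.

\paragraph{Generalizations.} Badziahin and Zorin also gave a sufficient
condition for the number $\cTM(a):=\sum_{k\ge0}t_ka^{-k-1}$, where $a\ge2$ is
an integer, not to be badly approximable. In Section~\ref{sec_a} we derive it
by the same count. Remark~\ref{rem_15} discusses their statement about bases
not divisible by $15$.

\section{General facts}

We work with the function, denoted by $\widetilde f_{TM}$ in~\cite{BZ},
\begin{equation}\label{def_F}
F(z):=\sum_{i=0}^\infty\frac{(-1)^{t_i}}{z^{i+1}}
=\frac1{z-1}-2\sum_{i=0}^\infty\frac{t_i}{z^{i+1}},\qquad z>1.
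\end{equation}
In particular $F(2)=1-2\cTM$. Pairing the terms with indices $2i$ and $2i+1$
in the first sum gives the classical equation $F(z)=(z-1)F(z^2)$. Iterating
it, we get for all integers $a\ge2$ and $k\ge1$
\begin{equation}\label{iter}
F(a)=A_k(a)\,F\bigl(a^{2^k}\bigr),\qquad\text{where}\quad
A_k(a):=\prod_{j=0}^{k-1}\bigl(a^{2^j}-1\bigr)<a^{2^k}.
\end{equation}

Write $v_\ell(N)$ for the exponent of a prime $\ell$ in a non-zero integer $N$.
We recall the classical rule for lifting the exponent. For $\cTM$ only the case
$\ell=3$, $b=4$ is needed.

\begin{lemma}\label{lem_lte}
Let $\ell$ be an odd prime and let $b>1$ be an integer with
$b\equiv1\pmod\ell$. Then for all distinct integers $i,j\ge0$,
$$
v_\ell(b^i-b^j)=v_\ell(b-1)+v_\ell(i-j).
$$
\end{lemma}

\begin{proof}
After dividing by a power of $b$ we may assume that $j=0$. For $e\ge1$ the
binomial theorem gives
$$
(1+\ell^ew)^h\equiv1+h\ell^ew\pmod{\ell^{e+1}},\qquad
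(1+\ell^ew)^\ell\equiv1+\ell^{e+1}w\pmod{\ell^{e+2}}.
$$
So raising $b$ to a power prime to $\ell$ leaves $v_\ell(b-1)$ unchanged, and
raising it to the power $\ell$ increases $v_\ell(b-1)$ by one. Apply this to
each prime factor of $i$ in turn.
\end{proof}

\section{Rational approximations to the Thue--Morse constant}

Throughout, $R$ is the polynomial~\eqref{def_R}. Note that $0<R(y)<y^4$ for
$y\ge4$. The first lemma provides the approximations.

\begin{lemma}\label{lem_approx}
Let $x\ge2$ be an integer and let $r:=(x+1)R(x^2)$. Then there is an integer
$u$ such that
$$
0<r\,|rF(x)-u|\le\frac{10}{x-1}.
$$
\end{lemma}

\begin{proof}
Put $y:=x^2$ and $d_i:=t_i-t_{i-1}$. By the functional equation
and~\eqref{def_F},
\begin{equation}\label{diff}
(x+1)F(x)=(y-1)F(y)=1-2\sum_{i\ge1}d_iy^{-i}.
\end{equation}
Multiply by $R(y)$ and collect the non-negative powers of $y$ into a polynomial
$U\in\Z[y]$:
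\begin{equation}\label{tail}
rF(x)=U(y)-2\sum_{i\ge1}e_iy^{-i},\qquad
e_i:=d_{i+4}-d_{i+3}+d_{i+1}+2d_i.
\end{equation}
The first values are
$$
\begin{array}{c|rrrrrrrrrr}
i  &0&1&2& 3&4& 5&6&7&8& 9\\ \hline
t_i&0&1&1& 0&1& 0&0&1&1& 0\\
d_i& &1&0&-1&1&-1&0&1&0&-1\\
e_i& &0&0& 0&0&-3& & & &
\end{array}
$$
and $|e_i|\le5$ for every $i$. Hence the integer $u:=U(y)$ satisfies
$$
r\,|rF(x)-u|\le(x+1)y^4\cdot10\sum_{i\ge5}y^{-i}
=\frac{10(x+1)}{y-1}=\frac{10}{x-1}.
$$
The left hand side is not zero, since the terms after $e_5y^{-5}=-3y^{-5}$ in
the sum in~\eqref{tail} have total absolute value at most
$5y^{-5}/(y-1)<3y^{-5}$.
\end{proof}

The second lemma provides the common factor.

\begin{lemma}\label{lem_count}
Let $m\in\N$. Among any $3^m$ consecutive non-negative integers there is an $n$
such that $3^{m+2}$ divides $R(4^{4^n})$.
\end{lemma}

\begin{proof}
Put $y_n:=4^{4^n}$, so that $y_n\equiv1\pmod3$. For $i\ne j$ the integer
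$(R(y_i)-R(y_j))/(y_i-y_j)$ is therefore congruent to $R'(1)=2$ modulo $3$.
Using Lemma~\ref{lem_lte} twice, we get
$$
v_3\bigl(R(y_i)-R(y_j)\bigr)=v_3\bigl(4^{4^i}-4^{4^j}\bigr)
=1+v_3(4^i-4^j)=2+v_3(i-j).
$$
Since $R(y_0)=198=9\cdot22$, all the numbers $R(y_n)/9$ are integers. By the
same formula, any $3^m$ consecutive ones are distinct modulo $3^m$. So one of
them is divisible by $3^m$.
\end{proof}

\begin{theorem}\label{th_main}
There are pairs $(p,q)\in\N^2$ with $q$ arbitrarily large such that
$$
0<\left|\cTM-\frac pq\right|<\frac1{q^2(\log\log q)^2}.
$$
In particular, $\cTM$ is not badly approximable.
\end{theorem}

\begin{proof}
Let $m$ be large and put $g:=3^{m+2}$. By Lemma~\ref{lem_count} there is an $n$
with
$$
m+2\le n<m+2+3^m
$$
such that $g$ divides $R(x^2)$, where $x:=2^{4^n}$. By~\eqref{iter},
$$
1-2\cTM=AF(x),\qquad A:=\prod_{j=0}^{2n-1}\bigl(2^{2^j}-1\bigr)\le x-1.
$$
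Each of the $2n-1\ge m+2$ factors with $j\ge1$ is a multiple of $3$, so $g$
divides $A$ as well. Take $r$ and $u$ from Lemma~\ref{lem_approx}. Then
$$
q:=\frac{2r}{g}\qquad\text{and}\qquad p:=\frac{r-Au}{g}
$$
are integers, and
\begin{equation}\label{gain}
0<q\,|q\cTM-p|=\frac{2A}{g^2}\cdot r\,|rF(x)-u|\le\frac{20}{g^2}.
\end{equation}
Moreover $x<q\le\frac29(x+1)x^8<x^9$. Thus $q\to\infty$ as $m\to\infty$, and
for large $m$ we have $p>0$ and, since $\log 4<2$,
$$
\log\log q<n\log4+2<2\cdot3^m=\tfrac29\,g.
$$
As $20\cdot(2/9)^2<1$, the theorem follows from~\eqref{gain}.
\end{proof}

\section{Constants $\cTM(a)$ for other bases $a$}\label{sec_a}

By~\eqref{def_F} we have $F(a)=1/(a-1)-2\cTM(a)$, so it is enough to
approximate $F(a)$. The next theorem is the criterion of~\cite[Section~5]{BZ},
written for polynomials with integer coefficients. For a more general criterion
see~\cite[Section~5]{BZgen}.

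\begin{theorem}\label{th_a}
Let $a\ge2$ be an integer, let $\ell$ be an odd prime, and let $P,Q\in\Z[z]$
satisfy $Q(z)F(z)-P(z)=O(z^{-\deg Q-1})$ as $z\to\infty$. Suppose that
\begin{enumerate}
\item $v_\ell(a^{2^k}-1)=1$ for some $k\ge0$;
\item the powers of $2$ exhaust the units modulo $\ell^2$;
\item $v_\ell(Q(1))=1$;
\item $\ell\nmid Q'(1)$.
\end{enumerate}
Then there is a constant $c>0$ such that
$$
\left|F(a)-\frac pq\right|\le\frac{c}{q^2(\log\log q)^2}
$$
has solutions $(p,q)\in\N^2$ with $q$ arbitrarily large. In particular, neither
$F(a)$ nor $\cTM(a)$ is badly approximable.
\end{theorem}

\begin{proof}
By Condition~4 the polynomial $Q$ is not constant, and we may take its leading
coefficient to be positive. Write $b:=a^{2^k}=1+\ell w$ with $\ell\nmid w$.
Then
$$
Q(b)\equiv Q(1)+\ell w\,Q'(1)\pmod{\ell^2}.
$$
Increasing $k$ by one doubles $w$ modulo $\ell$. By Conditions~2--4 we can
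therefore choose $k$ so that $\ell^2$ divides $Q(b)$.

Put $s:=2^{\ell-1}$ and $x_n:=b^{s^n}$. Condition~2 gives $v_\ell(s-1)=1$. As
in Lemma~\ref{lem_count}, Condition~4 and Lemma~\ref{lem_lte} show that for
$i\ne j$
$$
v_\ell\bigl(Q(x_i)-Q(x_j)\bigr)=v_\ell(x_i-x_j)
=1+v_\ell(s^i-s^j)=2+v_\ell(i-j).
$$
So the numbers $Q(x_n)/\ell^2$ are integers, and any $\ell^m$ consecutive ones
are distinct modulo $\ell^m$. Hence $g:=\ell^{m+2}$ divides $Q(x_n)$ for some
$n$ with $m+2\le n<m+2+\ell^m$.

By~\eqref{iter}, $F(a)=AF(x_n)$ with $A:=A_{k+(\ell-1)n}(a)<x_n$. The last
$(\ell-1)n$ factors of $A$ are multiples of $\ell$, so $g$ divides $A$. The
integers $q:=Q(x_n)/g$ and $p:=AP(x_n)/g$ satisfy, for large $m$,
$$
q\,|qF(a)-p|=\frac{A\,Q(x_n)}{g^2}\,\bigl|Q(x_n)F(x_n)-P(x_n)\bigr|
\ll\frac1{g^2},
$$
where implied constants do not depend on $m$. Since $g\le\ell^n$ and
$Q(x_n)\gg x_n$, we have $q\to\infty$. As $F(a)>0$, also $p>0$ for large $m$.
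Finally $\log\log q\ll n\ll g$, which gives the required inequality.
\end{proof}

As in~\cite{BZ}, the criterion can be applied with the primes $3$ and $5$.

\begin{corollary}\label{cor_a}
The conclusion of Theorem~\ref{th_a} holds for every integer $a\ge2$ such that
$v_3(a^2-1)=1$ or $v_5(a^4-1)=1$.
\end{corollary}

\begin{proof}
Both primes satisfy Condition~2. For $\ell=3$ take $Q(z)=(z+1)R(z^2)$ and
$P(z)=U(z^2)$. Then $QF-P=O(z^{-10})$ by~\eqref{tail}, while $Q(1)=6$ and
$Q'(1)=11$.

For $\ell=5$ take the denominator of the eleventh convergent in~\cite{BZ},
$$
Q(z)=(z+1)S(z^2),\qquad S(y):=3y^5+2y^4+4y^3+3y^2+2y+1.
$$
The table in Lemma~\ref{lem_approx}, together with $d_{10}=0$, shows that
$$
3d_{i+5}+2d_{i+4}+4d_{i+3}+3d_{i+2}+2d_{i+1}+d_i=0\qquad(1\le i\le5).
$$
Multiplying~\eqref{diff} by $S(y)$ thus gives $P\in\Z[z]$ with
$QF-P=O(z^{-12})$. Here $Q(1)=30$ and $Q'(1)=187$.
\end{proof}

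\begin{remark}\label{rem_15}
In~\cite{BZ} the corresponding corollary is stated for all $a$ not divisible by
$15$. The arXiv text deduces it from the assertion that, for such $a$, one of
the primes $3$ and $5$ satisfies Condition~1. This assertion fails for some
bases. For example, $10^{2^k}-1$ is always divisible by $9$ and never by $5$.
By Lemma~\ref{lem_lte}, $v_\ell(a^{2^k}-1)$ stays constant as $k$ grows once it
is positive. So Corollary~\ref{cor_a} covers exactly the bases for which that
deduction is valid. We do not prove the statement for the remaining bases.
Theorem~\ref{th_main} is not affected by this point.
\end{remark}

\end{document}
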